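\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf\Large A short proof of asymptotic stability for the\\ Dirac--Klein-Gordon system in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
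We give a short proof of the theorems of Dong and Wyatt on global existence, sharp decay and linear scattering for a massless Dirac field coupled to a massive scalar field in $1+2$ dimensions. The scalar field is estimated on hyperboloids in a weighted $L^2$-norm obtained by duality from the usual energy, and spinors are measured by their energy density. In these norms the below-critical interaction becomes critical, and all nonlinear terms are controlled by one bilinear lemma. A single argument covers both classes of couplings considered by Dong and Wyatt. It uses three derivatives of the spinor, in place of seven and four.
\end{abstract}

\section{Introduction}

The subject of this paper is the Dirac--Klein-Gordon (DKG) system
\begin{equation}\label{eq:DKG}
-i\gamma^\mu\del_\mu\psi=vF\psi,\qquad -\Box v+v=\psi^*H\psi,
\end{equation}
for $\psi:\RR^{1+2}\to\CC^2$ and $v:\RR^{1+2}\to\RR$, with data
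\begin{equation}\label{eq:ID}
(\psi,v,\del_tv)|_{t=2}=(\psi_0,v_0,v_1).
\end{equation}
Here $\eta=\mathrm{diag}(-1,1,1)$ and $\Box=\eta^{\mu\nu}\del_\mu\del_\nu$. The Dirac matrices satisfy $\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=-2\eta^{\mu\nu}I_2$, with $\gamma^0$ Hermitian and $\gamma^1,\gamma^2$ skew-Hermitian. The constant $2\times2$ matrices $F,H$ satisfy one of two hypotheses:
\[
\textbf{(A)}\quad F=I_2\ \text{ and }\ H^*=H;\qquad\qquad
\textbf{(B)}\quad H=\gamma^0\ \text{ and $F$ is arbitrary.}
\]

\subsection{Main result}

\begin{theorem}\label{thm:main}
Assume \textbf{\textup{(A)}} or \textbf{\textup{(B)}}, and let $R>0$. There are $\eps_0,C>0$, depending only on $R,F,H$, with the following property. Let $N\ge3$ be an integer, and let $(\psi_0,v_0,v_1)\in H^N\times H^{N+1}\times H^N$ be supported in $\{|x|\le R\}$, with
\[
\|\psi_0\|_{H^3}+\|v_0\|_{H^4}+\|v_1\|_{H^3}\le\eps\le\eps_0 .
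\]
Then \eqref{eq:DKG}--\eqref{eq:ID} has a unique solution with $(\psi,v,\del_tv)\in C([2,\infty);H^N\times H^{N+1}\times H^N)$, and
\begin{equation}\label{eq:decay}
|\psi|\le C\eps\,t^{-1/2}\big(1+|t-|x||\big)^{-1/2},\qquad |v|\le C\eps\,t^{-1}.
\end{equation}
Moreover, there are finite energy solutions $\psi^+,v^+$ of the free equations such that
\begin{equation}\label{eq:scatter}
\|(\psi-\psi^+)(t)\|_{L^2}+\|(v-v^+)(t)\|_{H^1}+\|\del_t(v-v^+)(t)\|_{L^2}\le C\eps^2t^{-1/4}.
\end{equation}
\end{theorem}

\begin{remark}
Case (A) contains \cite[Theorem 1.1]{DW}, where $N\ge7$. Case (B) contains \cite[Theorem 1.2]{DW}, where $N\ge4$ and $F^*\gamma^0=\gamma^0F$. The proof in \cite{DW} normalises the support to the unit ball. Some dependence on $R$ is necessary, as one sees from \eqref{eq:decay} by translating the data in space.
\end{remark}

\subsection{Previous work on the DKG system}

For $F=I_2$ and $H=\gamma^0$, Gr\"unrock and Pecher \cite{GP} proved global existence for large, rough data. Decay and scattering for a massless spinor were first obtained by Dong and Wyatt \cite{DW}. Dong, Li, Ma and Yuan \cite{DLMY} removed the support assumption when $F=I_2$ and $H=\gamma^0$, using ghost weights and $N\ge14$. Zhang \cite{Zhang} reproved this with $N\ge6$ by combining exterior and hyperboloidal estimates. We do not treat non-compactly supported data. We know of no earlier proof for the full classes (A) and (B) other than those of \cite{DW}.

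\subsection{Major difficulties}

Put $s=\sqrt{t^2-|x|^2}$. For a free spinor, the $L^2$-norm of $\psi^*H\psi$ on a hyperboloid of constant $s$ does not decay in general. The usual energy estimate then allows $v$ to grow like $s$. Normal forms remove this growth, but they cost a derivative and are unavailable at top order.

In case (A), the proof in \cite{DW} accepts growth $s^{1+\delta}$ at top order. It compensates with a $(t-|x|)$-weighted Dirac energy and a bootstrap with three tiers. Each nonlinear term is then split according to the position of its derivatives and the components of its spinor factors. Case (B) is handled by a second bootstrap.

\subsection{Key ingredients and new ideas}

The main point is that the large growth can be avoided. Testing against a free solution gives, for $(1-\Box)u=f$,
\begin{equation}\label{eq:intro}
\|(s/t)u\|_{L^2_f(\Hcal_s)}\lesssim \text{data}+\int_{s_0}^s\|(\tau/t)f\|_{L^2_f(\Hcal_\tau)}\,d\tau .
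\end{equation}
The weight $s/t$ is exactly what gives $\psi^*H\psi$ the critical size $s^{-1}$. When $F=I_2$, the Dirac equation can afford this weight on $v$, provided that its source is measured by the Dirac energy density and not by the Euclidean norm. In case (B) no weight is needed. In both cases the top-order estimate reduces to Gr\"onwall's inequality. The same spinor norm makes it unnecessary to decompose spinors or null forms in the nonlinear estimates.

The rest of the framework comes from earlier work.
\begin{itemize}
\item The hyperboloidal method is due to Klainerman \cite{Kl}, H\"ormander \cite{Ho} and LeFloch--Ma \cite{LM}. Like Wong \cite{Wong}, we commute only with boosts. The modified boosts are Bachelot's \cite{Ba}.
\item The Dirac energy on hyperboloids is from Dong, LeFloch and Wyatt \cite{DLW}. Its density is used as a pointwise norm, with Sobolev inequalities, by LeFloch, Ma and Zhang \cite{LMZ}.
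\item The two normal forms, in the spirit of Shatah \cite{Sh}, are those of \cite{DW}; the scalar one goes back to Tsutsumi \cite{Ts}. The gain in $\psi^*\gamma^0\psi$, its persistence under boosts, and the use of the Dirac equation to bound $\del\psi$ also appear in \cite[Section 3]{DW}, in other forms.
\item An earlier scattering criterion suited to hyperboloidal estimates is given in \cite{Zhang}.
\end{itemize}
Duality is a classical device, but we have not seen \eqref{eq:intro} used for this problem. Apart from standard local theory, everything we need is proved below.

\medskip
\noindent\textbf{Outline.} Section \ref{sec:pre} contains the linear estimates, Section \ref{sec:structure} the normal forms and the bilinear lemma, and Section \ref{sec:proof} the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}

Let $r=|x|$, $\rho=s/t$ and $\Kcal=\{r\le t-1\}$. In $\Kcal$ we have
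\begin{equation}\label{eq:cone}
s^2\ge t(t-r)\ge t,\qquad s^{-1}\le\rho\le1 .
\end{equation}
The hyperboloid $\Hcal_s=\{t=\sqrt{s^2+r^2}\}$ is parametrised by $x$, and $L^p_f(\Hcal_s)$ refers to the measure $dx$. We fix $s_0\ge2$, on which constants may depend, and work in $s\ge s_0$. A \emph{field} is a smooth scalar- or $\CC^2$-valued function supported in $\Kcal$. Roman indices $a,b$ take the values $1,2$.

The matrices $\alpha^a=\gamma^0\gamma^a$ are Hermitian, anticommute with $\gamma^0$, and satisfy $\alpha^a\alpha^b+\alpha^b\alpha^a=2\delta^{ab}I_2$. We write
\[
\Dcal=-i\gamma^\mu\del_\mu=-i\gamma^0(\del_t+\alpha^a\del_a),\qquad\text{so that}\quad \Dcal^2=\Box .
\]
Let $L_a=t\del_a+x_a\del_t$. Set $Z_a=L_a$ on scalars and $Z_a=L_a-\frac12\alpha^a$ on spinors, and let $Z^I$ range over all words of length $|I|$ in $Z_1,Z_2$. We have $[Z_a,\del_t]=-\del_a$ and $[Z_a,\del_b]=-\delta_{ab}\del_t$. Together with the Clifford relations, this shows that $Z_a$ commutes with $\Box$ and $\Dcal$. It also gives, for any real-bilinear map $\beta$,
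\begin{equation}\label{eq:cancel}
\eta^{\mu\nu}\Big(\beta\big([Z_a,\del_\mu]u,\del_\nu w\big)+\beta\big(\del_\mu u,[Z_a,\del_\nu]w\big)\Big)=0 .
\end{equation}

Let $\omega=x/r$ (any unit vector if $x=0$) and $\theta=(-\omega^2,\omega^1)$. The frame
\[
e_0=s^{-1}(t\del_t+r\del_r),\qquad e_1=s^{-1}\omega^aL_a,\qquad e_2=t^{-1}\theta^aL_a=\theta^a\del_a
\]
is $\eta$-orthonormal, $e_0$ commutes with $Z_a$, and
\begin{equation}\label{eq:frame}
\rho\del_t=e_0-(r/t)e_1,\qquad \rho\del_r=e_1-(r/t)e_0 .
\end{equation}

Put $\alpha_r=\omega_a\alpha^a$, $\alpha_\theta=\theta_a\alpha^a$ and
\[
P=I_2-(r/t)\alpha_r .
\]
Define $\la u,w\ra=u^*Pw$ for spinors, $\la u,w\ra=\bar uw$ for scalars, and $\la\nabla u,\nabla w\ra=\sum_{j=0}^2\la e_ju,e_jw\ra$ in both cases. The corresponding pointwise norms are $|u|_P$ and $|\nabla u|_P$. On $\Hcal_s$ we set
\[
\|u\|_{k,m}=\sum_{|I|\le k}\big\|\rho^m|Z^Iu|_P\big\|_{L^2_f(\Hcal_s)},\qquad
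\|\nabla u\|_{k,m}=\sum_{|I|\le k}\big\|\rho^m|\nabla Z^Iu|_P\big\|_{L^2_f(\Hcal_s)},
\]
and we omit $m$ when $m=0$. By \eqref{eq:cone}, these norms are non-increasing in $m$, and lowering $m$ by one costs at most a factor $s$.

\begin{lemma}\label{lem:point}
For spinors $\phi,\chi$ and scalars $u$ we have
\begin{gather}
\rho|\phi|\lesssim|\phi|_P\lesssim|\phi|,\qquad \rho|\phi^*\gamma^0\chi|\le|\phi|_P|\chi|_P,\label{eq:P}\\
|\Dcal\phi|_P\lesssim|\nabla\phi|_P\lesssim|\Dcal\phi|_P+s^{-1}\sum_{|I|\le1}|Z^I\phi|_P,\label{eq:gradD}\\
\rho\sum_\mu|\del_\mu u|+t^{-1}\sum_a|L_au|\lesssim|\nabla u|_P\lesssim|\rho\del_tu|+s^{-1}\sum_a|L_au|.\label{eq:gradS}
\end{gather}
\end{lemma}

\begin{proof}
The eigenvalues $1\pm r/t$ of $P$ lie in $[\rho^2/2,2]$, which gives the first part of \eqref{eq:P}. Since $\gamma^0P\gamma^0=\rho^2P^{-1}$, the matrix $\Gamma=\rho^{-1}\gamma^0P$ satisfies $\Gamma^*P\Gamma=P$ and $P\Gamma=\rho\gamma^0$. Thus $\Gamma$ is an isometry of $|\cdot|_P$, and $\rho\phi^*\gamma^0\chi=\la\phi,\Gamma\chi\ra$. This gives the second part.

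By \eqref{eq:frame},
\[
i\Dcal=\Gamma e_0+\Gamma\alpha_re_1+\gamma^0\alpha_\theta e_2 .
\]
All three coefficients are isometries, because $\alpha_r$ and $\gamma^0\alpha_\theta$ are unitary and commute with $P$. This proves the first inequality of \eqref{eq:gradD}, and bounds $e_0\phi$ by $\Dcal\phi$, $e_1\phi$ and $e_2\phi$. For the last two we use
\[
e_1\phi=s^{-1}\big(\omega^aZ_a+\tfrac12\alpha_r\big)\phi,\qquad
e_2\phi=t^{-1}\big(\theta^aZ_a+\tfrac12\alpha_\theta\big)\phi,\qquad |\alpha_\theta\phi|_P\lesssim(t/s)|\phi|_P .
\]
Finally, \eqref{eq:gradS} follows from \eqref{eq:frame} and the definition of $e_1,e_2$.
\end{proof}

\subsection{Energy estimates on hyperboloids}

Since $dt\,dx=\rho\,ds\,dx$, the divergence theorem gives
\begin{equation}\label{eq:div}
\frac d{ds}\int_{\Hcal_s}\Big(J^0-\frac{x_a}tJ^a\Big)dx=\int_{\Hcal_s}\rho\,\del_\mu J^\mu\,dx
\end{equation}
for currents $J$ with compact support in the slab under consideration. For real $u$, let
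\[
\Ecal(s,u)=\int_{\Hcal_s}\Big(|\rho\del_tu|^2+\sum_a|t^{-1}L_au|^2+u^2\Big)dx .
\]

\begin{proposition}\label{prop:energy}
For a spinor field $\phi$ and a real scalar field $u$,
\begin{align}
\|\phi\|_0(s)&\le\|\phi\|_0(s_0)+\int_{s_0}^s\|\Dcal\phi\|_0\,d\tau,\label{eq:ED}\\
\Ecal(s,u)^{1/2}&\le\Ecal(s_0,u)^{1/2}+\int_{s_0}^s\|(1-\Box)u\|_0\,d\tau.\label{eq:EK}
\end{align}
\end{proposition}

\begin{proof}
The current $J^0=|\phi|^2$, $J^a=\phi^*\alpha^a\phi$ has flux $\|\phi\|_0^2$ and divergence $2\,\mathrm{Re}(i\phi^*\gamma^0\Dcal\phi)$. The current $J^0=\sum_\mu|\del_\mu u|^2+u^2$, $J^a=-2\del_tu\,\del_au$ has flux $\Ecal(s,u)$ and divergence $2\del_tu\,(1-\Box)u$. Apply \eqref{eq:div} and Cauchy--Schwarz, using \eqref{eq:P} in the first case.
\end{proof}

\subsection{A weighted estimate by duality}

\begin{proposition}\label{prop:dual}
For a real scalar field $u$ and $\kappa\in\{0,1\}$,
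\[
\|u\|_{0,\kappa}(s)\lesssim\Ecal(s_0,u)^{1/2}+\int_{s_0}^s\|(1-\Box)u\|_{0,\kappa}\,d\tau .
\]
\end{proposition}

\begin{proof}
The case $\kappa=0$ is contained in \eqref{eq:EK}, so let $\kappa=1$. Fix $s$ and put $f=(1-\Box)u$. The hyperboloids are Cauchy surfaces for the open cone $\{t>r\}$, so we may solve backwards
\[
(1-\Box)\varphi=0,\qquad \varphi=0\quad\text{and}\quad e_0\varphi=-\rho u\quad\text{on }\Hcal_s .
\]
By finite speed of propagation, $\varphi$ has compact support in the slab between $\Hcal_{s_0}$ and $\Hcal_s$. It need not be supported in $\Kcal$. On $\Hcal_s$ we have $L_a\varphi=0$, and hence $\rho\del_t\varphi=-\rho u$ by \eqref{eq:frame}. Conservation of energy, which follows from \eqref{eq:div}, gives
\[
\Ecal(\tau,\varphi)^{1/2}=\|\rho u\|_{L^2_f(\Hcal_s)}=:A,\qquad s_0\le\tau\le s .
\]
The current $J^\mu=u\,\del^\mu\varphi-\varphi\,\del^\mu u$ has divergence $\varphi f$ and flux density $\rho(\varphi\,e_0u-u\,e_0\varphi)$. Therefore
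\[
A^2=\int_{\Hcal_{s_0}}\rho(\varphi\,e_0u-u\,e_0\varphi)\,dx+\int_{s_0}^s\int_{\Hcal_\tau}\rho f\varphi\,dx\,d\tau .
\]
The first integrand is supported in $\Hcal_{s_0}\cap\Kcal$, where $t\le s_0^2$. By \eqref{eq:gradS}, the first integral is $\lesssim A\,\Ecal(s_0,u)^{1/2}$. The second is at most $A\int_{s_0}^s\|f\|_{0,1}\,d\tau$. Dividing by $A$, if it is nonzero, finishes the proof.
\end{proof}

\subsection{Sobolev inequalities on hyperboloids}

If $U$ stands for a field $u$ or for its gradient $\nabla u$, then $U_I$ stands for $Z^Iu$ or $\nabla Z^Iu$, respectively.

\begin{lemma}\label{lem:Sob}
For each $m$ we have
\begin{equation}\label{eq:Sob}
\sup_{\Hcal_s}\,t\rho^m|U|_P\lesssim\|U\|_{2,m},\qquad
\big\|t^{1/2}\rho^m|U|_P\big\|_{L^4_f(\Hcal_s)}\lesssim\|U\|_{1,m}.
\end{equation}
If $W$ is another field or gradient, $k\in\{2,3\}$ and $|I|+|J|\le k$, then
\begin{equation}\label{eq:prod}
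\big\|t\rho^{m_1+m_2}|U_I|_P|W_J|_P\big\|_{L^2_f(\Hcal_s)}\lesssim\|U\|_{2,m_1}\|W\|_{k,m_2}+\|U\|_{k,m_1}\|W\|_{2,m_2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $tP=tI_2-x_b\alpha^b$, we have $L_a(tP)+\frac12(\alpha^atP+tP\alpha^a)=0$. Also $L_at=x_a$ and $L_a\rho=-(x_a/t)\rho$. For fields $U=u$ it follows that
\[
L_a\big(\rho^{2m}\la U_I,U_J\ra\big)=\rho^{2m}\Big(\la U_{aI},U_J\ra+\la U_I,U_{aJ}\ra-c\,\frac{x_a}t\la U_I,U_J\ra\Big),
\]
with $c=2m$ for scalars and $c=2m+1$ for spinors. The same identity holds for gradients, by \eqref{eq:cancel}, $[Z_a,e_0]=0$ and
\[
\la\nabla u,\nabla w\ra=\eta^{\mu\nu}\la\del_\mu u,\del_\nu w\ra+2\la e_0u,e_0w\ra .
\]
As $x_a/t$ and $L_b(x_a/t)$ are bounded, the function $g=\rho^{2m}|U|_P^2$ satisfies $\|L^Kg\|_{L^1_f}\lesssim\|U\|_{|K|,m}^2$ for $|K|\le2$.

The coordinate derivatives on $\Hcal_s$ are $\underline\del_a=t^{-1}L_a$. Integrating along coordinate lines gives
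\[
\sup_{\Hcal_s}t^2g\le\|\underline\del_1\underline\del_2(t^2g)\|_{L^1_f}\lesssim\|U\|_{2,m}^2,\qquad
\|tg\|_{L^2_f}^2\le\|\underline\del_1(tg)\|_{L^1_f}\|\underline\del_2(tg)\|_{L^1_f}\lesssim\|U\|_{1,m}^4,
\]
which is \eqref{eq:Sob}. In \eqref{eq:prod} we may assume $|I|\le|J|$, so that $|I|\le1$. Use $L^\infty\times L^2$ if $|I|=0$, and $L^4\times L^4$ if $|I|=1$.
\end{proof}

\subsection{Linear scattering}

Let $S(t)$ denote the free unitary group, acting on $L^2$ for the Dirac equation and on $H^1\times L^2$, with the energy norm, for the Klein-Gordon equation.

\begin{lemma}\label{lem:scatter}
Let $\phi$ be a spinor field, $u$ a real scalar field, and $\vec u=(u,\del_tu)$. For $t_2\ge t_1\ge s_0^2$,
\begin{align*}
\|S(-t_2)\phi(t_2)-S(-t_1)\phi(t_1)\|_{L^2}&\le\int_{\sqrt{t_1}}^\infty\|\Dcal\phi\|_0\,ds,\\
\|S(-t_2)\vec u(t_2)-S(-t_1)\vec u(t_1)\|_{H^1\times L^2}&\le\int_{\sqrt{t_1}}^\infty\|(1-\Box)u\|_0\,ds .
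\end{align*}
\end{lemma}

\begin{proof}
Let $\chi$ be a free spinor with $C_c^\infty$ data of unit $L^2$-norm at $t=0$. Integrate its conservation law over $\{0\le t\le\min(T,\sqrt{s^2+r^2})\}$, discard the nonnegative flux through $\{t=T\}$, and let $T\to\infty$. This shows that $\|\chi\|_0\le1$ on every $\Hcal_s$. By \eqref{eq:cone}, $s\ge\sqrt{t_1}$ in $\Kcal\cap\{t\ge t_1\}$. Using \eqref{eq:P} we obtain
\[
\bigg|\Big[\int_{\RR^2}\chi^*\phi\,dx\Big]_{t_1}^{t_2}\bigg|
=\bigg|\int_{t_1}^{t_2}\!\!\int_{\RR^2}\chi^*\gamma^0\Dcal\phi\,dx\,dt\bigg|
\le\int_{\sqrt{t_1}}^\infty\!\int_{\Hcal_s}\rho|\chi^*\gamma^0\Dcal\phi|\,dx\,ds
\le\int_{\sqrt{t_1}}^\infty\|\Dcal\phi\|_0\,ds .
\]
Taking the supremum over $\chi$ proves the first bound.

For the second, let $\chi$ be a free Klein-Gordon solution with $C_c^\infty$ data of unit energy. The time derivative of its energy inner product with $u$ is $\int\del_t\chi\,(1-\Box)u\,dx$. The flux argument above gives $\|\rho\del_t\chi\|_{L^2_f(\Hcal_s)}\le1$, and we conclude in the same way.
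\end{proof}

\section{Structure of the Dirac--Klein-Gordon equations}\label{sec:structure}

\subsection{Transformations}

Write $B_F(u,\phi)=uF\phi$ and $B_H(\phi,\chi)=\phi^*H\chi$. To each of these forms $B$ we associate the form $Q(u,w)=\eta^{\mu\nu}B(\del_\mu u,\del_\nu w)$, denoted $Q_F$ or $Q_H$.

\begin{lemma}\label{lem:NF}
Let $(\psi,v)$ solve \eqref{eq:DKG}, and put $q=\psi^*H\psi$, $\widetilde\psi=\psi-\Box\psi$ and $\widetilde v=v-q$. Then
\begin{align}
\Dcal\widetilde\psi&=B_F(q,\psi)-2Q_F(v,\psi)-B_F(v,\Box\psi),\label{eq:NFD}\\
(1-\Box)\widetilde v&=2Q_H(\psi,\psi)+2\,\mathrm{Re}\,B_H(\psi,\Box\psi).\label{eq:NFK}
\end{align}
\end{lemma}

\begin{proof}
We have $\Dcal\widetilde\psi=(1-\Box)(vF\psi)$ and $(1-\Box)\widetilde v=\Box q$. Expand the products, using $(1-\Box)v=q$ and $H^*=H$.
\end{proof}

\subsection{Bilinear estimates}

From now on,
\[
\kappa=1\quad\text{in case (A)},\qquad \kappa=0\quad\text{in case (B)}.
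\]
The next lemma says that $B_H$ loses a factor $\rho^\kappa$ and that $B_F$ gains it back.

\begin{lemma}\label{lem:bil}
Let either $(B,Q,m)=(B_F,Q_F,m_1+m_2-\kappa)$ or $(B,Q,m)=(B_H,Q_H,m_1+m_2+\kappa)$. Then, for $k\in\{2,3\}$,
\begin{align*}
\|B(u,w)\|_{k,m}&\lesssim s^{-1}\big(\|u\|_{2,m_1}\|w\|_{k,m_2}+\|u\|_{k,m_1}\|w\|_{2,m_2}\big),\\
\|\nabla B(u,w)\|_{2,m}&\lesssim s^{-1}\big(\|\nabla u\|_{2,m_1}\|w\|_{2,m_2}+\|u\|_{2,m_1}\|\nabla w\|_{2,m_2}\big),\\
\|Q(u,w)\|_{2,m}&\lesssim s^{-1}\|\nabla u\|_{2,m_1}\|\nabla w\|_{2,m_2}.
\end{align*}
\end{lemma}

\begin{proof}
In case (A), call $B_{F'}$ admissible if $F'\in\CC I_2$, and call every $B_{H'}$ admissible. In case (B), call every $B_{F'}$ admissible, and call $B_{H'}$ admissible if $H'\in\CC\gamma^0$. By \eqref{eq:P}, admissible forms satisfy
\[
|B_{F'}(u,w)|_P\lesssim\rho^{\kappa-1}|u|_P|w|_P,\qquad |B_{H'}(u,w)|\lesssim\rho^{-\kappa-1}|u|_P|w|_P .
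\]
With the stated values of $m$, both inequalities read
\begin{equation}\label{eq:adm}
\rho^m|B'(u,w)|_P\lesssim s^{-1}\,t\rho^{m_1+m_2}|u|_P|w|_P .
\end{equation}

Next,
\[
Z_aB(u,w)=B(Z_au,w)+B(u,Z_aw)+B_a(u,w),
\]
where $B_a$ is obtained by replacing $F$ with $\frac12(F\alpha^a-\alpha^aF)$, or $H$ with $\frac12(H\alpha^a+\alpha^aH)$. These matrices vanish for $F=I_2$ and for $H=\gamma^0$, respectively, so $B_a$ is admissible whenever $B$ is. By induction, $Z^KB(u,w)$ is a finite sum of terms $B'(Z^Iu,Z^Jw)$ with $B'$ admissible and $|I|+|J|\le|K|$. By \eqref{eq:cancel}, $Z^KQ(u,w)$ is the corresponding sum of terms $Q'(Z^Iu,Z^Jw)$. Finally,
\[
e_jB'(u,w)=B'(e_ju,w)+B'(u,e_jw),\qquad Q'(u,w)=-B'(e_0u,e_0w)+\sum_{j=1}^2B'(e_ju,e_jw).
\]
All three estimates now follow by applying \eqref{eq:adm} and then \eqref{eq:prod} to each term.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

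\subsection{Bootstrap assumption}

We use the following standard facts about semilinear hyperbolic systems; see \cite[Chapter VI]{Ho}, and \cite[Chapter 11]{LM} for the hyperboloidal setting. Local solutions are unique, depend continuously on the data, and propagate with speed at most one. Since the nonlinearities in \eqref{eq:DKG} contain no derivatives, a solution can be continued, with its initial regularity, as long as $(\psi,v)$ is bounded. This also applies to the foliation by $\Hcal_s$, because $\Kcal\cap\{s\le s_1\}$ is compact for finite $s_1$. On a fixed time interval, data of sufficiently small size $\eps$ give a solution of size $O(\eps)$.

After mollifying, we may assume that the data are smooth and supported in $\{r\le R+1\}$. Indeed, the bounds \eqref{eq:decay} and \eqref{eq:Cauchy} that we shall prove are uniform and pass to the limit. We translate time so that the data are given at $t=s_0:=R+2$. This changes \eqref{eq:decay} and \eqref{eq:scatter} only by constants depending on $R$, and the solution is now supported in $\Kcal$.

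For small $\eps$ the solution exists on $s_0\le t\le s_0^2$. There the spacetime derivatives of $\psi$ up to order three, and of $v$ up to order four, are $O(\eps)$ in $L^2(\RR^2)$. In particular \eqref{eq:decay} holds in this strip. The strip contains the part of $\Kcal$ between $\{t=s_0\}$ and $\Hcal_{s_0}$. Integrating the energy identities for $Z^I\psi$ and $Z^Iv$ over that part gives
\begin{equation}\label{eq:init}
\|\psi\|_3(s_0)+\sum_{|I|\le3}\Ecal(s_0,Z^Iv)^{1/2}\le C_0\eps .
\end{equation}

Define
\[
Y(s)=\|\psi\|_2+\sum_{|I|\le2}\Ecal(s,Z^Iv)^{1/2},\qquad X(s)=\|\psi\|_3+\|v\|_{3,\kappa}.
\]
Let $C_1>C_0$ be a constant to be chosen. Let $[s_0,s_1)$ be the maximal interval on which the solution exists and
\begin{equation}\label{eq:BA}
Y(s)\le\eps_1:=C_1\eps .
\end{equation}
We take $\eps_1\le1$ small. The estimates below hold on $[s_0,s_1)$, with constants independent of $C_1$, $\eps$ and $s_1$. Note that $\|\psi\|_2+\|v\|_2\le\eps_1$.

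\subsection{The highest order estimate}

\begin{proposition}\label{prop:top}
We have $X(s)\lesssim\eps s^{1/4}$.
\end{proposition}

\begin{proof}
Commute \eqref{eq:DKG} with $Z^I$, $|I|\le3$. By \eqref{eq:ED}, Proposition \ref{prop:dual}, \eqref{eq:init} and Lemma \ref{lem:bil},
\[
X(s)\lesssim\eps+\int_{s_0}^s\big(\|B_F(v,\psi)\|_3+\|B_H(\psi,\psi)\|_{3,\kappa}\big)\,d\tau
\lesssim\eps+\eps_1\int_{s_0}^s\frac{X(\tau)}\tau\,d\tau .
\]
Gr\"onwall's inequality gives $X(s)\lesssim\eps s^{C\eps_1}$, and $C\eps_1\le1/4$ for small $\eps_1$.
\end{proof}

\subsection{Estimates for the transformed equations}

\begin{lemma}\label{lem:source}
We have
\begin{gather}
\|\Box\psi\|_{2,-\kappa}\lesssim\eps_1^2s^{-3/4},\qquad \|q\|_{2,\kappa}\lesssim\eps_1^2s^{-1},\qquad\|\nabla q\|_{2,\kappa}\lesssim\eps_1^2s^{-7/4},\label{eq:corr}\\
\|\Dcal\widetilde\psi\|_2+\|(1-\Box)\widetilde v\|_2\lesssim\eps_1^2s^{-3/2}.\label{eq:source}
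\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:gradD}, \eqref{eq:gradS}, Lemma \ref{lem:bil} and Proposition \ref{prop:top},
\begin{align*}
\|\nabla\psi\|_2&\lesssim\|B_F(v,\psi)\|_2+s^{-1}\|\psi\|_3\lesssim\eps_1s^{-3/4},\\
\|\nabla v\|_2&\lesssim Y+s^{-1}\|v\|_3\le Y+\|v\|_{3,\kappa}\lesssim\eps_1s^{1/4}.
\end{align*}
Since $\Box\psi=\Dcal B_F(v,\psi)$, \eqref{eq:gradD} and Lemma \ref{lem:bil} with $m_1=m_2=0$ give
\[
\|\Box\psi\|_{2,-\kappa}\lesssim\|\nabla B_F(v,\psi)\|_{2,-\kappa}\lesssim s^{-1}\big(\|\nabla v\|_2\|\psi\|_2+\|v\|_2\|\nabla\psi\|_2\big)\lesssim\eps_1^2s^{-3/4}.
\]
The same lemma gives $\|q\|_{2,\kappa}\lesssim s^{-1}\|\psi\|_2^2$ and $\|\nabla q\|_{2,\kappa}\lesssim s^{-1}\|\psi\|_2\|\nabla\psi\|_2$. This proves \eqref{eq:corr}.

Each of the five terms in \eqref{eq:NFD}--\eqref{eq:NFK} is bounded by one more application of Lemma \ref{lem:bil}:
\begin{align*}
\|B_F(q,\psi)\|_2&\lesssim s^{-1}\|q\|_{2,\kappa}\|\psi\|_2\lesssim\eps_1^3s^{-2},\\
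\|Q_F(v,\psi)\|_2&\lesssim s^{-1}\|\nabla v\|_{2,\kappa}\|\nabla\psi\|_2\lesssim\eps_1^2s^{-3/2},\\
\|B_F(v,\Box\psi)\|_2&\lesssim s^{-1}\|v\|_2\|\Box\psi\|_{2,\kappa}\lesssim\eps_1^3s^{-7/4},\\
\|Q_H(\psi,\psi)\|_2&\le s\|Q_H(\psi,\psi)\|_{2,\kappa}\lesssim\|\nabla\psi\|_2^2\lesssim\eps_1^2s^{-3/2},\\
\|B_H(\psi,\Box\psi)\|_2&\lesssim s^{-1}\|\psi\|_2\|\Box\psi\|_{2,-\kappa}\lesssim\eps_1^3s^{-7/4}.
\end{align*}
This proves \eqref{eq:source}.
\end{proof}

\subsection{The improved low order estimate}

\begin{proposition}\label{prop:low}
We have $Y(s)\le C_2(\eps+\eps_1^2)$, with $C_2$ independent of $C_1$.
\end{proposition}

\begin{proof}
Define $\widetilde Y$ like $Y$, with $(\widetilde\psi,\widetilde v)$ in place of $(\psi,v)$. By \eqref{eq:gradS} and \eqref{eq:corr},
\[
|Y-\widetilde Y|\lesssim\|\Box\psi\|_2+\|q\|_2+\|\nabla q\|_2\le\|\Box\psi\|_{2,-\kappa}+s\|q\|_{2,\kappa}+s\|\nabla q\|_{2,\kappa}\lesssim\eps_1^2 .
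\]
Proposition \ref{prop:energy}, applied to $Z^I\widetilde\psi$ and $Z^I\widetilde v$ for $|I|\le2$, and \eqref{eq:source} give $\widetilde Y(s)\le\widetilde Y(s_0)+C\eps_1^2$. The claim follows from \eqref{eq:init}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Global existence and decay.}
Fix $C_1>\max(C_0,4C_2)$. Then take $\eps_0$ so small that the preceding estimates apply and $C_2C_1\eps_0\le1/4$. Proposition \ref{prop:low} improves \eqref{eq:BA} to $Y\le\eps_1/2$. By \eqref{eq:P} and \eqref{eq:Sob},
\[
|\psi|\lesssim\rho^{-1}t^{-1}\|\psi\|_2\lesssim\eps s^{-1},\qquad |v|\lesssim t^{-1}\|v\|_2\lesssim\eps t^{-1}.
\]
If $s_1$ were finite, the solution would therefore extend beyond $s_1$, and \eqref{eq:BA} would persist by continuity. Hence $s_1=\infty$. Since $s^2\ge\frac12t(1+t-r)$ in $\Kcal$, we obtain \eqref{eq:decay}.

\medskip
\noindent\textbf{Scattering.}
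Let $\Phi=(\psi,v,\del_tv)$ and $\widetilde\Phi=(\widetilde\psi,\widetilde v,\del_t\widetilde v)$, and let $E=L^2\times H^1\times L^2$. By Lemma \ref{lem:scatter} and \eqref{eq:source},
\[
\|S(-t_2)\widetilde\Phi(t_2)-S(-t_1)\widetilde\Phi(t_1)\|_E\lesssim\eps^2\int_{\sqrt{t_1}}^\infty s^{-3/2}\,ds\lesssim\eps^2t_1^{-1/4},\qquad t_2\ge t_1\ge s_0^2 .
\]
It remains to bound $\Phi-\widetilde\Phi=(\Box\psi,q,\del_tq)$. From \eqref{eq:P}, \eqref{eq:gradS}, \eqref{eq:Sob} and \eqref{eq:corr}, together with $\rho t=s$ and $\rho^2t\ge1$, we get
\[
|\Box\psi|+|q|+\sum_\mu|\del_\mu q|\lesssim\frac{\|\Box\psi\|_2+\|q\|_{2,\kappa}}{\rho t}+\frac{\|\nabla q\|_{2,\kappa}}{\rho^2t}\lesssim\eps^2s^{-7/4}.
\]
Since $\int_{r\le t-1}(t^2-r^2)^{-7/4}dx\lesssim t^{-3/4}$, it follows that $\|(\Phi-\widetilde\Phi)(t)\|_E\lesssim\eps^2t^{-3/8}$ for $t\ge s_0^2$. Consequently
\begin{equation}\label{eq:Cauchy}
\|S(-t_2)\Phi(t_2)-S(-t_1)\Phi(t_1)\|_E\lesssim\eps^2t_1^{-1/4},\qquad t_2\ge t_1\ge s_0,
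\end{equation}
where the bounded interval $[s_0,s_0^2]$ is covered by Duhamel's formula. Thus $S(-t)\Phi(t)$ has a limit $\Phi^+$ in $E$. Letting $t_2\to\infty$ in \eqref{eq:Cauchy} proves \eqref{eq:scatter} for the free solution $S(t)\Phi^+$.
\end{proof}

\end{document}
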